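# Quantized plasticity as an exact automaton

Claude

*Autonomous unpublished manuscript*

## Abstract

Perchikov and Truskinovsky described finite-strain crystal plasticity by a matrix-valued integer spin. They could reduce its evolution only to a quasi-automaton, because each update contains a nonconvex elastic problem. We show that elasticity can be eliminated without linearizing the kinematics. For their energy, in a sharp range of moduli, an equilibrium is the unique global minimizer at fixed spins whenever the contrast of its local volume ratios is below an explicit number, which exceeds 8 for tungsten. Shear, rotation and plastic incompatibility are unrestricted. For any Bravais lattice in two or three dimensions and any stable moduli, we give an energy for which even the contrast condition is unnecessary. With a penalty against the collapse of elements, the evolution becomes a finite-state automaton. Its avalanches terminate, and its quasi-static limit is attained at finite load increments. For the square crystal the number of sequential slips is polynomial in the system size. We also identify the only planar energy with linear equilibrium equations, for which the automaton is fully explicit.

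## 1. Introduction

Slowly loaded crystals often deform in bursts with a broad distribution of sizes [1]. Since slip is discrete, it is natural to model these bursts by an automaton acting on integers. This was achieved for a single slip system with linear elasticity, where a Green's function eliminates the displacements [2, 3].

Multiple slip and large lattice rotations require more. They are captured by the mesoscopic tensorial model (MTM) [4], which builds on Ericksen's idea that the energy is invariant under all maps of the lattice onto itself [5, 6]. Perchikov and Truskinovsky [7] introduced into the MTM an explicit plastic distortion, an integer matrix of unit determinant. They concluded that geometric nonlinearity leaves the elastic and plastic problems only partly separable, so that in general one should expect no more than a *quasi-automaton*. Later simulations also rely on nonconvex minimization at each step [8].

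This leaves three questions open:

- Do the integers and the load determine the elastic state?
- Does an avalanche end, and after how many slips?
- Does the evolution become independent of the load increment?

Olbermann and Schönberger [9] recently obtained finite cascades and a continuous-time limit for discrete plastic increments. They assume linear elasticity and a prescribed minimal dissipation per event. The MTM has neither.

The first question is the delicate one. Equilibria in finite elasticity are unique at sufficiently small strains [10, 11], but not in general, even for strictly polyconvex energies on a ball [12]. In the MTM, elastic shears reach 1/2 and the plastic distortion is large and incompatible.

Our starting observation is that the Jacobian is a null Lagrangian *that does not see plastic slip*. One and the same multiple of it can therefore convexify the elastic problem for all spin fields. Convexification by null Lagrangians is an established device. It was used to justify the Cauchy–Born rule near the rotations [13, 14], and it underlies criteria for a given equilibrium to be the unique minimizer [15, 16]. What is new here is its use uniformly in the plastic field, the explicit range of validity for the energy of [7], and the resulting answers to the three questions.

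The paper is organized as follows. Section 2 presents the idea on a prototypical model with an explicit propagator. Section 3 treats the full model, other lattices, and the automaton. Section 4 specializes the results to the crystal studied in [7], and Section 5 contains our conclusions. Two technical proofs are placed in appendices.

## 2. Preliminaries

**Quantized plastic strain.** Let a polygon or polyhedron $\Omega\subset\mathbb R^d$, $d=2,3$, be divided into simplices $T$, with nodal shape functions $\phi_i$. The deformation $y$ is continuous, has constant gradient $F_T$ in each element, and is prescribed on $\partial\Omega$. Each element carries an inverse plastic distortion $m_T\in SL(d,\mathbb Z)$; for a general lattice this group is conjugated by a lattice basis. The elastic distortion is $F_e=F_Tm_T$, and the energy is

$$\Psi(y,m)=\sum_T|T|\,W(F_Tm_T).$$

An *equilibrium* is a critical point of $\Psi$ with respect to the interior nodes at fixed $m$. The *square mesh* consists of $N=n^2$ unit squares, all cut along the same diagonal. Matrix norms are Frobenius norms.

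For the square lattice, let $f_1,f_2$ be the columns of $F_e$ and put

$$A=|f_1|^2,\qquad B=|f_2|^2,\qquad Y=f_1\cdot f_2,\qquad J=\det F_e .$$

The elastic domain of [7] is

$$2|Y|\le\min(A,B).\tag{1}$$

If the overshoot $e=2|Y|-\min(A,B)$ is positive, a *slip* subtracts $\operatorname{sgn}Y$ times the shorter column from the other one, and performs the same operation on $m_T$. In a tie we treat $f_1$ as the shorter. A slip preserves $J$ and lowers $|F_e|^2$ by $e$.

**A null Lagrangian insensitive to slip.** Since $\det m_T=1$,

$$\sum_T|T|\det(F_Tm_T)=\int_\Omega\det\nabla y\,dx.\tag{2}$$

The right side depends only on the boundary values of $y$ [17], and is zero if they vanish. Thus $W$ and $W+c\det$ have the same equilibria and the same energy drops, for every $m$. The second function is stressed in the reference state, and it can be both frame-indifferent and strictly convex.

**Prototypical model.** The simplest example in two dimensions is

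$$W_0(F)=\mu\left(\tfrac12|F|^2-\det F\right),\qquad\mu>0 .$$

It is nonnegative and frame-indifferent, vanishes on rotations, and has shear modulus $\mu$. Define

$$K_{ij}(m)=\sum_T|T|\,(m_T^\top\nabla\phi_i)\cdot(m_T^\top\nabla\phi_j),\tag{3}$$

and let $K$ be the block belonging to the interior nodes. It is positive definite, because its quadratic form is $\sum_T|T|\,|m_T^\top\nabla v|^2$.

By (2), the equilibrium equations are $\sum_jK_{ij}y_j=0$ at interior nodes $i$. In a hard device, $y=\bar Fx$ on $\partial\Omega$, their only solution is

$$y=\bar F\chi,\qquad \chi_i=-\sum_{j\ \mathrm{interior}}\ \sum_{b\ \mathrm{boundary}}(K^{-1})_{ij}K_{jb}\,x_b,$$

with $\chi_b=x_b$ on the boundary. Let $b_1,b_2$ be the columns of $\nabla\chi_Tm_T$ and let $\bar C=\bar F^\top\bar F$. Condition (1) becomes

$$2\,|b_1\cdot\bar Cb_2|\le\min(b_1\cdot\bar Cb_1,\ b_2\cdot\bar Cb_2).\tag{4}$$

On the square mesh the numbers $2K_{ij}$ are integers, so $b_1,b_2$ are rational vectors determined by $m$ alone. The thresholds are therefore explicit functions of the spins, which is the property found missing in [7].

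The loads $\bar C$ under which a given $m$ is stable form a convex cone, cut out by the finitely many linear inequalities (4). In simple shear, the thresholds are roots of quadratic polynomials with integer coefficients. A slip changes $K$ by a matrix of rank at most two, so the Woodbury formula updates the propagator $K^{-1}$ in $O(N^2)$ arithmetic operations.

**Limits of linearity.** The energy $W_0$ has zero bulk modulus. This cannot be remedied while keeping the equations linear.

**Proposition 1.** *Let $W$ be smooth on planar matrices of positive determinant, frame-indifferent, and stress-free at $I$. Suppose that its equilibrium equations are linear, in the sense that $D^2W(F)[a\otimes\nu,a\otimes\nu]$ does not depend on $F$. Then $W$ is a multiple of $W_0$ plus a constant.*

*Proof.* By frame indifference the given form is invariant under rotations of $a$. It therefore equals $|a|^2\,\nu\cdot M\nu$ for a symmetric matrix $M$. The Hessian of $U=W-\frac12\operatorname{tr}(FMF^\top)$ vanishes on rank-one matrices, so it equals $\gamma(F)D^2\det$. In components,

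$$\gamma=U_{11,22}=-U_{12,21},\qquad U_{ij,ij}=0\ \text{(no sum)}.$$

Exchanging derivatives gives $D\gamma=0$, so $U-\gamma\det$ is affine. Its linear part vanishes because $U(-F)=U(F)$. Finally, $DW(I)=0$ gives $M=-\gamma I$. ∎

For realistic moduli we must therefore give up linearity. We now show that uniqueness survives.

## 3. Tensorial automaton

**Elastic problem.** With $X=(A-B)/2$, the energy of [7] is

$$\psi=\tfrac12\,\xi X^2+\tfrac12\,\eta Y^2+\tfrac12\,\kappa(J-1)^2,\qquad \xi,\eta,\kappa>0 .$$

Put $t=\frac12|F|^2$ and $k=\min(\xi,\eta,\kappa)$. The functions $t,X,Y,J$ are quadratic forms in $F$. Since $AB=Y^2+J^2$, they satisfy

$$t^2=X^2+Y^2+J^2 .\tag{5}$$

Hence

$$\psi=\tfrac12\left[kt^2+(\xi-k)X^2+(\eta-k)Y^2+(\kappa-k)J^2\right]-\kappa J+\tfrac12\kappa ,$$

which is a convex function of $(t,X,Y,J)$. Each of the four forms $Q$ obeys $Q(F+V)=Q(F)+DQ(F):V+Q(V)$. The tangent-plane inequality therefore gives, for any number $p$,

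$$\psi(F+V)\ge\psi(F)+D\psi(F):V+(p-\kappa)\det V+k\,t(F)\,t(V)+w\cdot\big(X(V),Y(V),J(V)\big),$$

where

$$w=\big((\xi-k)X,\ (\eta-k)Y,\ (\kappa-k)J-p\big)$$

is evaluated at $F$. Applying (5) to $V$, we obtain

$$\psi(F+V)\ge\psi(F)+D\psi(F):V+(p-\kappa)\det V+\big(k\,t(F)-|w|\big)\,t(V).\tag{6}$$

The determinant term disappears on summation if $p$ is the same in all elements. It remains to make the last coefficient positive. Define

$$\rho_*=\frac{\kappa}{\kappa-2k}\quad\text{if }\kappa>2k,\qquad \rho_*=\infty\quad\text{otherwise}.$$

For a configuration with all $J_T>0$, we call $J_{\max}/J_{\min}$ its *contrast*.

**Theorem 1.** *Suppose that*

$$\max(\xi,\eta)\le2\min(\xi,\eta,\kappa).\tag{7}$$

*Then, for every mesh, all boundary values and every plastic field:*

*(a) An equilibrium with contrast less than $\rho_*$ is the unique global minimizer of $\Psi(\cdot,m)$, and the Hessian there is positive definite. In particular, there is at most one such equilibrium.*

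*(b) If $\rho_*=\infty$, then $\Psi(\cdot,m)$ is strictly convex and has exactly one equilibrium.*

*Condition (7) is sharp. If it fails, some homogeneous equilibrium with $J=1$ and $m=I$ is not a local minimizer on any sufficiently large square mesh.*

*Proof.* (a) By (5),

$$k^2t^2-|w|^2=\xi(2k-\xi)X^2+\eta(2k-\eta)Y^2+\big(p-(\kappa-2k)J\big)(\kappa J-p).$$

The first two terms are nonnegative by (7). The contrast assumption lets us choose $p$ with

$$\max(\kappa-2k,0)\,J_{\max}<p<\kappa J_{\min},$$

and then the third term is positive in every element. Hence $\theta=\min_T(kt-|w|)>0$.

Let $v$ vanish on the boundary. Apply (6) with $V=\nabla v_Tm_T$, sum over the elements, and use (2). This gives

$$\Psi(y+v,m)\ge\Psi(y,m)+r\cdot v+\tfrac12\theta\,v\cdot Kv .\tag{8}$$

Here $r$ is the nodal gradient of $\Psi$ at $y$, and $K$ is the matrix (3) acting on each component of $v$. At an equilibrium $r=0$, which proves (a).

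(b) Take $p=0$. The numbers $\xi-k$, $\eta-k$, $\kappa-k$ all lie in $[0,k]$, so $|w|\le kt$ for every $F$. By (6), $\psi+\kappa\det$ is convex. It is also a polynomial bounded below by $kt^2/2$. If it were affine on a segment, it would be affine on a whole line, contradicting this bound. So it is strictly convex and coercive, and (2) proves (b).

For sharpness, note that multiplying $F$ on the right by a rotation through $\pi/4$ exchanges $X^2$ and $Y^2$. We may thus assume that $\xi>2\min(\eta,\kappa)$. At $F=\operatorname{diag}(1/s,s)$, the second derivatives of $\psi$ in the rank-one directions $e_2\otimes e_1$ and $e_1\otimes e_1$ are

$$(\eta-\tfrac12\xi)s^2+\tfrac12\xi s^{-2}\qquad\text{and}\qquad(\kappa-\tfrac12\xi)s^2+\tfrac32\xi s^{-2}.$$

One of them is negative for large $s$. By the necessity of the Legendre–Hadamard condition, some smooth compactly supported field on the unit square has negative second variation. So do its interpolants on all sufficiently fine meshes, and rescaling finishes the proof. ∎

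The diagonal states just used satisfy (1). Thus the strong ellipticity throughout the elastic domain mentioned in [7] itself requires a restriction on the moduli.

**Other lattices.** If only the linear moduli are prescribed, both (7) and the contrast condition can be removed, in three dimensions as well as in two.

**Theorem 2.** *Let $d=2$ or $3$, and let $\mathbb C$ be a positive definite elasticity tensor. There is an explicit frame-indifferent $C^1$ energy $W\ge0$ with the following properties:*

- *it vanishes exactly on $SO(d)$;*
- *its linear moduli are $\mathbb C$, and it has all the symmetries of $\mathbb C$;*
- *$W+c\det$ is strongly convex for some $c>0$.*

*Consequently, for any Bravais lattice, mesh, boundary values and plastic field, there is exactly one equilibrium.*

The construction is in Appendix A. It can be viewed as an explicit form of the convex extension found in [14].

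**Dissipativity.** In [7] the energy change in a slip is discussed for small overshoots. Inside an avalanche the overshoot need not be small, so we compute the change exactly.

By symmetry we may assume that $A\le B$ and $e=2Y-A>0$. The slip gives $B'=B-e$ and $Y'=Y-A$. The energy density released at fixed $y$ is

$$\delta=\psi-\psi'=\frac{\xi e}{8}\big[2(B-A)-e\big]+\frac{\eta eA}{2}=\frac e8\big[(4\eta-\xi)A+2\xi(B-Y)\big].\tag{9}$$

For $J>0$ we have $Y<\sqrt{AB}\le B$. Moreover, $(B-Y)/A$ can be arbitrarily small, even at $J=1$. Hence *all slips release energy if and only if the Zener ratio $\eta/\xi$ is at least $1/4$.* Condition (7) implies this.

**The automaton.** From now on, $W$ is $W_0$, or $\psi$ under condition (7), or the energy of Theorem 2. In each case a suitable $g=W+c\det$ is nonnegative, $C^1$ and coercive, and satisfies

$$|Dg(F)F^\top|\le \mathrm{const}\cdot(1+g(F)).\tag{10}$$

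It is also semi-algebraic, meaning that its graph is described by finitely many polynomial equations and inequalities.

None of these energies prevents the collapse of an element. Fix a finite $\rho>1$, with $\rho<\rho_*$ in the case of $\psi$, and fix a modulus $b>0$. We add to $W$ the penalty

$$\beta(J)=b\,\max(1/z-1,\,0)^2,\qquad z=2\rho J-1,$$

with $\beta=\infty$ for $z\le0$. It vanishes for $J\ge1/\rho$ and does not depend on $m$. We call a configuration *regular* if its contrast is at most $\rho$.

The load is $y=\bar F(\alpha)x$ on $\partial\Omega$, for $0\le\alpha\le1$. We assume that $\bar F$ is continuous and piecewise polynomial, with $\det\bar F=1$. This covers monotone and cyclic simple shear.

Let $\mathcal E(m,\alpha)$ be the minimum of the penalized energy over $y$. The *response* is the minimizer, or the lexicographically first one if there are several. Only $y$ is minimized out, so the plastic field remains metastable.

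For the square lattice, the *update* performs a slip either in the first element violating (1) in a fixed order (the sequential rule), or in all such elements (the parallel rule). For the energy of Theorem 2, it runs through the elements and a fixed finite list of lattice-invariant shears, and applies the first one that lowers $W$. Every nontrivial update strictly lowers the energy at fixed $y$.

Applying the update to the response defines a map between integer fields,

$$m\mapsto\Phi_\alpha(m).$$

An *avalanche* is the iteration of $\Phi_\alpha$ until a fixed point is reached. A *run* starts from a field $m^0$ and performs one avalanche at each of finitely many increasing values of $\alpha$ in $(0,1)$.

**Theorem 3.**

*(a) The response exists and is an equilibrium of the penalized energy. If the unpenalized problem has a regular equilibrium, that equilibrium is the response, and no tie occurs.*

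*(b) All runs from $m^0$ stay in one finite set of plastic fields, and every avalanche terminates.*

*(c) There are numbers $0=a_0<\dots<a_L=1$ and fields $m^1,\dots,m^L$ with the following property. Any run that avoids the points $a_l$ and visits every interval $(a_{l-1},a_l)$ ends each avalanche in that interval at $m^l$. This limiting evolution satisfies*

$$\mathcal E(m^L,1)-\mathcal E(m^0,0)+\sum_{l=1}^LD_l=\int_0^1\sum_T|T|\,P_T:\bar F'(\alpha)\,d\alpha,\tag{11}$$

*where $P_T$ is the Piola stress of the response and*

$$D_l=\mathcal E(m^{l-1},a_{l-1})-\mathcal E(m^l,a_{l-1})\ge0 .$$

*Proof.* (a) Write $y=\bar F\chi$, so that $\chi$ is the identity on $\partial\Omega$. At finite energy all Jacobians exceed $1/(2\rho)$. The degree of $\chi$ then counts the preimages of a generic point, and it is zero outside $\bar\Omega$. Hence

$$\chi(\bar\Omega)\subset\bar\Omega .\tag{12}$$

The sublevel sets of the energy are therefore compact, and $\chi=\mathrm{id}$ has finite energy. A minimizer exists, and it is a critical point because the energy is $C^1$ on the open set where it is finite.

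By (2) the mean of $J$ is 1. A regular equilibrium thus has $J_{\min}\ge1/\rho$ and pays no penalty. It is the unique minimizer of $\Psi(\cdot,m)$ by Section 2, Theorem 1 or Theorem 2. Since $\beta\ge0$, it is also the unique minimizer of the penalized energy.

(b) Consider

$$G(\chi,m,\alpha)=\sum_T|T|\,\big[1+g(\bar F\nabla\chi_Tm_T)+\beta(\det\nabla\chi_T)\big],\qquad \mathcal G(m,\alpha)=\min_\chi G .$$

By (2), $\mathcal G$ and $\mathcal E$ differ by a constant. We have $\partial_\alpha g=Dg(F_e)F_e^\top:\bar F'\bar F^{-1}$, so (10) gives $|\partial_\alpha G|\le\Lambda G$ with $\Lambda$ independent of the mesh. Thus $\log\mathcal G(m,\cdot)$ is $\Lambda$-Lipschitz. Updates lower $\mathcal G$, so along any run

$$\mathcal G\le e^\Lambda\,\mathcal G(m^0,0).\tag{13}$$

By coercivity, (13) bounds $F_e$. By (12) and $J>1/(2\rho)$, the matrices $F_T^{-1}$ are bounded as well. So $m_T=F_T^{-1}F_e$ lies in a bounded part of a discrete group, and the fields visited form a finite set $\mathcal M$. During an avalanche $\mathcal E$ strictly decreases. No field recurs, and the avalanche ends.

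(c) We use the Tarski–Seidenberg theorem [18]: a set defined from polynomial inequalities by logical operations and quantifiers over real variables is semi-algebraic. For $m,m'\in\mathcal M$, the set $\{\alpha:\Phi_\alpha(m)=m'\}$ is of this kind. It is therefore a finite union of points and intervals.

Let the $a_l$ be the endpoints of these finitely many sets, together with 0 and 1. On each interval $(a_{l-1},a_l)$ the transitions within $\mathcal M$ do not depend on $\alpha$. The first avalanche there takes $m^{l-1}$ to a definite fixed point $m^l$, and later ones change nothing.

On that interval $\mathcal E(m^l,\alpha)\le\mathcal E(m^{l-1},\alpha)$, so $D_l\ge0$ by continuity. The Lipschitz function $\mathcal E(m^l,\cdot)$ is differentiable almost everywhere. Where it is, its derivative equals $\partial_\alpha G$ at the minimizer:

$$\sum_T|T|\,P_T:\bar F'\nabla\chi_T=\sum_T|T|\,P_T:\bar F' .$$

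The equality follows by testing equilibrium with $\bar F'(\chi-x)$. Integrating and summing over $l$ gives (11). ∎

Part (a) identifies the automaton with the original model. Suppose that the quasi-automaton of [7] is run with the same update order and with any elastic solver that converges between updates. As long as the equilibria it finds are regular, it reproduces $\Phi_\alpha$ step by step, whatever its initial guesses.

Part (c) is the tensorial counterpart of the insensitivity to small increments noted in [7] for the zero-dimensional model. As in one-dimensional models [19], rate-independent dissipation arises in (11) without a friction law.

**Length of avalanches.** Counting states gives only an exponential bound on the number of slips. Formula (9) does not improve it, since $\delta\to0$ at the yield surface. However, the *stress* still jumps there, and the subsequent relaxation must release energy.

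**Theorem 4.** *Consider $\psi$ under condition (7) on the square mesh, with $m^0=I$ and the sequential rule. Every slip in an element having an interior vertex lowers $\mathcal E$ by at least $c_1N^{-4}$. A run contains at most $c_2N^5$ such slips. The constants $c_1,c_2>0$ depend only on the moduli, the penalty and the loading path.*

The proof is in Appendix B. It does not assume regularity, and the bound does not depend on the load increments. For $n\ge2$ only two corner triangles lack an interior vertex, and they do not influence the other elements.

## 4. Case study

We now apply the results to the crystal of [7]. Everything in this section is analytical.

**Tungsten.** The moduli used there are

$$\xi=159.37,\qquad\eta=160.72,\qquad\kappa=363.90\quad\text{(GPa)}.$$

Here $2k=318.74$ GPa, so (7) holds, and

$$\rho_*=\frac{363.90}{45.16}>8 .$$

We may take $\rho=8$. The penalty then acts only on elements compressed below one eighth of their area.

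Every equilibrium with $\frac14\le J\le2$ is regular. Under pure dilatation these limits correspond to Cauchy stresses $\kappa(J-1)$ of about $-273$ and $+364$ GPa. For comparison, the largest average post-yield stresses reported in [7] are 30–40 GPa. Local Jacobians are not reported there, so we do not claim that those particular runs were regular.

**Onset of yield.** Under the simple shear $\bar F=I+\alpha\,e_1\otimes e_2$ with $m=I$, the affine state has contrast 1. It is therefore the unique global minimizer at every $\alpha$, and no elastic bifurcation can precede yield. Since $A=1$, $B=1+\alpha^2$ and $Y=\alpha$, slip begins exactly when $\alpha$ passes $1/2$. This agrees with the computations in [7].

**Error control.** Inequality (8) holds at every regular configuration, whether or not it is an equilibrium. Minimizing its right side over $v$ gives

$$0\le\Psi(y,m)-\min_{y'}\Psi(y',m)\le\frac1{2\theta}\,r\cdot K^{-1}r .$$

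Thus the propagator of the prototypical model converts the residual forces of the full model into a bound on the excess over the global minimum energy.

**Other isotropic moduli.** Let $\xi=\eta=\mu$ and $\kappa=\mu/(1-2\nu)$, where $\nu$ is Poisson's ratio in plane strain. For $-\frac12\le\nu\le\frac14$ the equilibrium is unique without any condition. For $\frac14<\nu<\frac12$ we have $\rho_*=1/(4\nu-1)$.

## 5. Conclusions

Large rotations do not prevent the separation of the elastic and plastic problems. For the energy of [7] under condition (7), the spins and the load determine the equilibrium throughout a wide, explicit range of volume changes. For any lattice and any stable moduli there is an energy for which they always do. Theorems 1 and 2 use only $\det m_T=1$, so they also apply to the elastic step of conventional finite-element crystal plasticity.

Once collapse is penalized, the spins evolve by a finite-state automaton with terminating avalanches and an exact energy balance. For the square crystal under sequential updates, the number of slips is polynomially bounded.

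Several matters remain open. We have not shown that a given run stays regular. When the response is not regular, the automaton is still defined, but a local solver might select a different equilibrium. The outcome may depend on the order of the updates, and schemes that alternate slips with incomplete relaxation, such as the accelerated code of [7], are not covered. We do not claim that $\rho_*$ or the exponent 5 is optimal. Finally, we have not derived the avalanche exponent close to 1 observed in [7, 8]. The explicit automaton (4) offers a geometrically exact setting in which to study that problem.

## Appendix A. An energy for arbitrary moduli

Let $4c$ be the smallest eigenvalue of $\mathbb C$ on symmetric matrices, and put

$$\mathbb BE=\mathbb CE-2cE+c(\operatorname{tr}E)I ,$$

so that $\mathbb B\ge2c$. With $E=\frac12(F^\top F-I)$, define $W=g-c\det$, where

$$g(F)=c+\max_{S\ge cI/2}\Big\{S:E-\tfrac12(S-cI):\mathbb B^{-1}(S-cI)\Big\}.$$

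The maximum is over symmetric matrices. The formula is modeled on the relaxation of energies convex in the strain [20, 21], with a prestress added.

*Convexity and symmetry.* For each admissible $S$, the expression in braces has Hessian $S:V^\top V\ge\frac c2|V|^2$ in $F$. Hence $g-\frac c4|F|^2$ is convex. By (2), $\Psi(\cdot,m)$ is then strongly convex and has exactly one critical point. Frame indifference and the symmetries of $\mathbb C$ are inherited directly from the formula.

*Smoothness.* As a function of $E$, the maximum is the Legendre transform of a strongly convex function. It is therefore $C^1$, and its gradient, the maximizer $S(E)$, is Lipschitz. Thus $Dg=FS(E)$. The function $g$ is semi-algebraic by the Tarski–Seidenberg theorem.

*Moduli.* Near $SO(d)$ the constraint on $S$ is inactive, and

$$g=c+c\operatorname{tr}E+\tfrac12E:\mathbb BE,\qquad \det F=1+\operatorname{tr}E+\tfrac12(\operatorname{tr}E)^2-|E|^2+O(|E|^3).$$

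Therefore $W=\frac12E:\mathbb CE+O(|E|^3)$, and $W=0$ on $SO(d)$.

*Positivity.* Put $\lambda=|F|/\sqrt d$ and $u=\lambda^2-1\ge-1$, so that $\operatorname{tr}E=du/2$. The choice $S=c(1+u/2)I$ is admissible. Since $I:\mathbb B^{-1}I\le d/(2c)$, it gives

$$g/c\ge1+\tfrac d2u+\tfrac{3d}{16}u^2 .$$

Now $\lambda^2=1+u$, and $\lambda^3\le\frac12(\lambda^2+\lambda^4)=1+\frac32u+\frac12u^2$. In both dimensions it follows that

$$W/c\ge(\lambda^d-\det F)+\tfrac1{16}u^2 .$$

By the arithmetic–geometric mean inequality, $\det F\le\lambda^d$, with equality only if $F$ is $\lambda$ times a rotation. So $W\ge0$, with equality only on $SO(d)$.

Finally, $g\ge cu^2/16$ has quartic growth, while $|Dg\,F^\top|\le|F|^2|S(E)|$ grows at most quartically. This proves coercivity and (10). ∎

## Appendix B. The quantum of dissipation

We prove Theorem 4. The symbols $\lesssim$ and $\gtrsim$ hide constants with the dependence stated there.

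**Bounds along a run.** By (13), $\mathcal G\lesssim N$. Together with (12), this gives in every element

$$J\gtrsim1,\qquad |F_e|\lesssim N^{1/4},\qquad z\gtrsim N^{-1/2},\qquad |F_T|\lesssim N^{1/2}.$$

Since $|F_T^{-1}|=|F_T|/J$, we also have $|m_T|\lesssim N^{3/4}$. The same bounds hold immediately after a slip at fixed $y$, because the energy has decreased.

**Either the energy or the stress jumps.** Consider a slip with $A\le B$ and $e=2Y-A>0$. Condition (7) gives $\eta\ge\xi/2$. Using $2Y\le A+B$ in (9), we find

$$\delta\ge\xi eB/8 .$$

If $\delta\ge\xi J^2/16$, the energy drop is $\gtrsim1$ and there is nothing to prove. Assume therefore that $\delta<\xi J^2/16$. Since $J^2\le AB$, we get $e<A/2$, and hence $Y'=(e-A)/2<0$.

Let $\tau=D\psi(F_e)F_e^\top$ be the Kirchhoff stress, which is symmetric. Use the positively oriented orthonormal frame whose first vector is along $f_1$; the slip does not change this frame. The derivative of $\psi$ under $f_2\mapsto f_2+\gamma f_1$ equals $\tau_{12}A/J$. Computing it directly gives

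$$\tau_{12}=\frac{JY}{A}\Big[\eta A+\tfrac12\xi(B-A)\Big].$$

The bracket is at least $\xi B/2$ before the slip and at least $\xi B'/2>0$ after it. Since $Y>A/2$, $Y'<0$ and $B\ge J$, we obtain

$$\tau_{12}-\tau'_{12}\ge\xi JB/4\ge\xi J^2/4 .$$

The function $\psi+\kappa J-\kappa/2$ is homogeneous of degree four, and $J$ is unchanged by the slip. Euler's relation thus gives $\operatorname{tr}(\tau-\tau')=4\delta$. The eigenvalues of $\tau-\tau'$ are therefore $2\delta\pm R$ with $R\ge\xi J^2/4$. Both have modulus at least $\xi J^2/8\gtrsim1$.

**Relaxation of one node.** Let $i$ be an interior vertex of the slipping element $T$. The force on it vanished before the slip, and the penalty does not depend on $m$. After the slip, the energy gradient at this node is therefore

$$r_i=|T|\,(\tau'-\tau)F_T^{-\top}\nabla\phi_i .$$

Since $|F_T^{-\top}\nabla\phi_i|\ge|\nabla\phi_i|/|F_T|$, we have $|r_i|\ge r_0:=c_3N^{-1/2}$ for some $c_3>0$.

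Displace this node alone by a vector $v$ with $|v|\le c_4/N$. In each of the six adjacent elements, $F_e$ changes by $v\otimes m^\top\nabla\phi_i$, which is bounded. The Jacobian is affine in $v$, with gradient $\lesssim N^{1/2}$. For small $c_4$ we thus still have $z\gtrsim N^{-1/2}$.

Now $|D^2\psi|\lesssim1+|F_e|^2$, while $\beta'$ is continuous and $|\beta''|\lesssim z^{-4}$. On this ball the gradient of the energy in $v$ is therefore Lipschitz, with constant

$$\lesssim N^{1/2}\cdot N^{3/2}+N^2\cdot N\lesssim N^3 .$$

Take $M=c_5N^3$ as the Lipschitz constant, with $c_5$ so large that $r_0/M\le c_4/N$. A step of length $r_0/M$ against $r_i$ then lowers the energy by at least

$$r_0^2/(2M)\gtrsim N^{-4}.$$

The slip itself did not raise the energy, and the new response does at least as well as this trial configuration. This proves the first claim.

**Counting slips.** By (13) and the Lipschitz bound on $\log\mathcal G$, all load increments together raise $\mathcal G$ by at most $\Lambda e^\Lambda\mathcal G(I,0)\lesssim N$. Since $\mathcal G$ starts at $\mathcal G(I,0)\lesssim N$ and stays positive, the drops sum to $\lesssim N$. Each counted drop is $\gtrsim N^{-4}$, so there are $\lesssim N^5$ of them. ∎
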